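\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\br}{\mathrm{br}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[The appearance of homology in random clique complexes]{The sharp threshold for the appearance of homology in random clique complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $k$th homology of the Erd\H{o}s-R\'enyi random clique complex $X(n,p)$ first appears when $np^k$ is of constant order. The critical constant $c_k$ for the analogous transition in the Linial-Meshulam complex is known, but for clique complexes the subcritical phase has been understood only when $np^k$ is very small.

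We locate the transition for every $k\ge2$ and every field of coefficients. If $np^k\to c<c_k$, then $H_k$ is freely generated by an asymptotically Poisson number of cross-polytopes, and $H_{k-1}$ has no torsion. If $c>c_k$, then the $k$th Betti number has order $n^{(k+1)/2}$, with a leading term that does not depend on the field.
\end{abstract}

\maketitle

\section{Introduction}

Each homology group of the random clique complex $X(n,p)$ is nontrivial only in a window of edge probabilities. Kahle showed that the window for $H_k$ opens near $p=n^{-1/k}$ \cite{clique}, and he found the sharp threshold at which it closes for rational coefficients \cite{sharp}. Kahle and Meckes \cite{KM} studied the fluctuations of the Betti number $\beta_k$ well inside the window. This article determines exactly where the window opens. We begin with a summary and give precise statements in Section \ref{sec:main}.

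Our guide is the Linial-Meshulam complex, in which $k$-dimensional faces are added independently with probability $c/n$ to a complete $(k-1)$-skeleton. Aronshtam and Linial \cite{AL} found a constant $c_k$ above which its top homology is nontrivial. Linial and Peled \cite{LP} proved that below $c_k$ the real top homology is generated by a Poisson number of simplex boundaries.

Newman \cite{Newman} proposed that $X(n,p)$ with $np^k\to c$ behaves in the same way, with cross-polytopes in place of simplex boundaries. Building on work of Malen \cite{Malen}, he proved this for $c<(2^{2k+1}k)^{-k}$. For $k=2$ this means $c<1/4096$, whereas $c_2\approx2.754$. A law of large numbers of Kanazawa \cite{Kanazawa} implies that the rational Betti number $\beta_k$ has order $n^{(k+1)/2}$ when $c>c_k$. For $c<c_k$ it gives only $\beta_k=o(n^{(k+1)/2})$.

We close the gap. For every $c<c_k$ we show that the cross-polytopes form a basis of $H_k$, over $\Z$ and over all fields at once, so that
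$$\beta_k\Rightarrow \mathrm{Poi}\left(\frac{c^{2k+2}}{2^{k+1}(k+1)!}\right).$$
It follows that $H_{k-1}(X(n,p);\Z)$ is torsion-free in this range. This is a counterpart for clique complexes of the subcritical half of a conjecture of {\L}uczak and Peled \cite{LuP}. We also extend Kanazawa's law to all fields and show that the transition at $c_k$ is discontinuous.

Two of our estimates resemble bounds used in \cite{KM} to trap a Betti number between counts. One is the Morse inequality, which compares $\beta_k$ with face numbers. The other places $\beta_k$ between the number of cross-polytope components and that number plus the number of $k$-faces in larger components. Neither is accurate when $np^k\to c$, but both can be made so. Our analogue of the first is optimized over subcomplexes. Our analogue of the second applies to the components of the \emph{support of the cycle space}, and we prove that its error term is zero.

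In the Linial-Meshulam model, large cycles are excluded by counting cores and by adding independent faces \cite{ALLM,LP}. Newman identifies the counting as the main obstacle for clique complexes. Indeed, for $k\ge3$ the roughly $n^{(k+1)/2}$ faces of dimension $k$ far outnumber the roughly $n^{2-1/k}$ edges which determine them. We avoid counting cores. Instead we show that a support of low density consists mostly of large pieces on which every cycle is constant up to sign, and such pieces do not survive the deletion of a few vertices. (See \cite{Hatcher} for background on homology and \cite{JLR} for random graphs.)

\subsection{Notation and conventions}

An integer $k\ge2$ is fixed, and we put
$$h:=\binom{k+1}{2},\qquad A:=k(k+1)4^kh.$$
We always assume that $a\le np^k\le b$ for constants $0<a<b$, and that $n$ is large. Implicit constants may depend on $k$, $a$ and $b$. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to one, and $\Rightarrow$ denotes weak convergence.

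The number of $j$-dimensional faces of $X(n,p)$ is $f_j$. With $F:=p^{-h}=\Theta(n^{(k+1)/2})$, both $\E f_{k-1}$ and $\E f_k$ are $\Theta(F)$, while $\E f_{k-2}$ and $\E f_{k+1}$ are $\Theta(pF)$.

Faces of dimension $k$, $k-1$ and $k-2$ are called \emph{cells}, \emph{ridges} and \emph{hinges}. For a set $K$ of cells, $v(K)$ and $r(K)$ are the numbers of vertices and of ridges contained in its members, and $\deg_K\tau$ is the number of its members containing the ridge $\tau$. Two cells are adjacent if they share a ridge. Connectedness and components of a set of cells always refer to this adjacency. A graph $\Gamma$ has $v(\Gamma)$ vertices and $e(\Gamma)$ edges.

The letter $q$ denotes zero or a prime, and $\F_0:=\Q$. Every field extends some $\F_q$, so it is enough to treat these fields. We write $z_q$ for the dimension of the space of $k$-cycles over $\F_q$.

\section{Random clique complexes}\label{sec:main}

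\begin{definition}
For a graph $\Gamma$, let $X(\Gamma)$ be the simplicial complex whose faces are the cliques of $\Gamma$. Let $G=G(n,p)$ be the binomial random graph on $[n]$, and put $X=X(n,p):=X(G)$. The \emph{cross-polytope} $O_j$ is the clique complex of the complement of a perfect matching on $2j+2$ vertices; it is a $j$-sphere. The number of copies of $O_k$ in $X$ is $o_k$.
\end{definition}

For $c>0$ let $t$ be the smallest positive root of $t=\ee^{-c(1-t)^k}$, and put
$$g_k(c):=\max\left\{0,\ ct(1-t)^k+\frac{c}{k+1}(1-t)^{k+1}-(1-t)\right\}.$$
Let $t_k$ be the root in $(0,1)$ of $(k+1)(1-t)+(1+kt)\log t=0$, and let $c_k:=-(1-t_k)^{-k}\log t_k$. Then $g_k(c)>0$ exactly when $c>c_k$ \cite{AL,LP}. The following is Kanazawa's theorem for clique complexes.

\begin{thm}[\cite{Kanazawa}]\label{lln}
If $np^k\to c\in(0,\infty)$, then
$$\frac{\beta_{k-1}(X;\Q)}{\E f_{k-1}}\longrightarrow1-\frac{c}{k+1}+g_k(c)\quad\text{in }L^1.$$
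\end{thm}

By rank-nullity, $z_0=f_k-f_{k-1}+\beta_{k-1}+\rank\partial_{k-1}$, and the last term is at most $f_{k-2}$. The usual second moment estimate for clique counts gives $f_j/\E f_j\to1$ in $L^2$ for $j\le k$, and $\E f_k/\E f_{k-1}\to c/(k+1)$. Hence
\begin{equation}\label{z0}
z_0/\E f_{k-1}\longrightarrow g_k(c)\quad\text{in }L^1.
\end{equation}

Our main result is the following.

\begin{thm}\label{main}
Let $k\ge2$ and $np^k\to c\in(0,\infty)$.
\begin{enumerate}
\item\label{sub} If $c<c_k$, then a.a.s.\ the following holds for every subgraph $\Gamma$ of $G$. For $R=\Z$ and for every field $R$, the fundamental classes of the copies of $O_k$ in $X(\Gamma)$ form a basis of $H_k(X(\Gamma);R)$; moreover $H_{k-1}(X(\Gamma);\Z)$ is torsion-free. In particular, over any field,
$$\beta_k(X)\Rightarrow\mathrm{Poi}\left(\frac{c^{2k+2}}{2^{k+1}(k+1)!}\right).$$
\item\label{super} If $c>c_k$, then $\beta_k(X;\F_q)/\E f_{k-1}$ tends to $g_k(c)>0$ uniformly in $q$, in probability.
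\item\label{jump} The number of cells that occur in a $k$-cycle over some field is a.a.s.\ $o(n^{(k+1)/2})$ if $c<c_k$. It is a.a.s.\ at least $\delta_kn^{(k+1)/2}$ if $c>c_k$, where $\delta_k>0$ depends only on $k$.
\end{enumerate}
\end{thm}

The proof is organized around the set of cells in part \ref{jump}.

\begin{definition}
A \emph{core} is a set $K$ of cells in which no ridge has degree one. A component of a core is \emph{large} if it has more than $4A$ cells. For $U\subseteq[n]$, let $S_q(U)$ be the set of cells having a nonzero coefficient in some $k$-cycle of $X(G[U])$ over $\F_q$. Put $S(U):=\bigcup_qS_q(U)$. This is a core, and $S^*(U)$ denotes the union of its large components. We omit $U$ when $U=[n]$.
\end{definition}

Both $S(U)$ and $S^*(U)$ increase with $U$. The components that are not large will be handled by the next three lemmas. Put $\eta:=(\log n)^{-1/2}$, and call $G$ \emph{locally sparse} if every set of $s\le\log^4n$ vertices spans at most $(k+\eta)s$ edges.

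\begin{lemma}\label{sparse}
The graph $G$ is a.a.s.\ locally sparse.
\end{lemma}

\begin{proof}
The probability of failure is at most $\sum_{s\ge1}\big(n(p\log^8n)^{k+\eta}\big)^s$, and $n(p\log^8n)^{k+\eta}\le b\,p^\eta(\log n)^{8k+8}\to0$.
\end{proof}

The first part of the next lemma is due to Kahle \cite{clique}, and the second is a homological form of a lemma of Newman \cite{Newman}. We include the proof to make clear that the coefficients play no role.

\begin{lemma}\label{octa}
Let $R$ be $\Z$ or a field, and let $\Gamma$ be a finite graph.
\begin{enumerate}
\item If $j\ge0$ and $\widetilde H_j(X(\Gamma);R)\ne0$, then $v(\Gamma)\ge2j+2$, with equality only if $X(\Gamma)\cong O_j$.
\item If $e(\Gamma')\le k\,v(\Gamma')$ for every subgraph $\Gamma'$ of $\Gamma$, then $H_k(X(\Gamma);R)$ is generated by copies of $O_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The link of a vertex $u$ is the clique complex on its neighbors, and there is an exact sequence
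$$\widetilde H_j(X(\Gamma-u))\to\widetilde H_j(X(\Gamma))\to\widetilde H_{j-1}(\lk u).$$
The first part is clear for $j=0$. For $j\ge1$, pass to a minimal induced subgraph with $\widetilde H_j\neq0$. All of its links have $\widetilde H_{j-1}\ne0$, so by induction all of its degrees are at least $2j$. Its clique complex is not a cone, so every vertex also has a non-neighbor. Thus there are at least $2j+2$ vertices, and in the case of equality each has exactly one non-neighbor.

For the second part, induct on $v(\Gamma)$. If some link has $\widetilde H_{k-1}=0$, the exact sequence allows us to delete that vertex. Otherwise the first part and the edge bound show that $\Gamma$ is $2k$-regular and that every link is $O_{k-1}$. Let $u$ have neighbors $u_i^\pm$, $1\le i\le k$, where $u_i^+$ and $u_i^-$ are not adjacent. Each $u_i^+$ has exactly one neighbor $w_i$ outside this set and different from $u$. It is the antipode of $u$ in the link of $u_i^+$, so it is adjacent to $u_j^\pm$ for all $j\ne i$. Since $k\ge2$, we get $w_1=w_2$, and this vertex is adjacent to all the $u_i^\pm$. By regularity, the clique complex of each component of $\Gamma$ is $O_k$.
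\end{proof}

\begin{lemma}\label{sandwich}
Let $G$ be locally sparse, let $\Gamma$ be a subgraph of $G$, and let $R$ be $\Z$ or $\F_q$. The copies of $O_k$ in $X(\Gamma)$ are vertex-disjoint, and their classes in $H_k(X(\Gamma);R)$ are linearly independent. Their span contains the class of every cycle that vanishes on $S^*$. In particular,
\begin{equation}\label{bounds}
o_k\le\beta_k(X;\F_q)\le o_k+|S^*|.
\end{equation}
\end{lemma}

\begin{proof}
Any $s\le4A(k+1)$ vertices span at most $ks$ edges of $G$, because $\eta s<1$. A copy of $O_k$ attains this bound. It is therefore induced, and no outside vertex has $k+1$ neighbors in it. So none of its cells lies in a $(k+1)$-dimensional face, and all boundaries vanish on its cells. A nonempty proper subset of $s$ of its vertices spans fewer than $ks$ edges, so the union of two distinct intersecting copies would violate the bound. This proves disjointness and independence.

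Every cycle is supported in $S$, and its restriction to a component of $S$ is again a cycle. A component that is not large has at most $4A(k+1)$ vertices. Apply the second part of Lemma \ref{octa} to the subgraph of $\Gamma$ induced on these vertices.
\end{proof}

It remains to show that $S^*$ is empty below $c_k$. This takes two steps, carried out in Sections \ref{sec:cycles} and \ref{sec:cores}.

\begin{prop}\label{support}
Suppose that $np^k\to c$.
\begin{enumerate}
\item\label{primes} The sum $\Sigma:=\sum_{q\text{ prime}}(z_q-z_0)$ has nonnegative terms, and $\E\Sigma=o(F)$.
\item\label{little} If $c<c_k$, then $\E|S|=o(F)$.
\end{enumerate}
\end{prop}

\begin{prop}\label{gap}
There are a constant $\delta=\delta(k,a,b)>0$ and a random set $U\subseteq[n]$, independent of $G$, such that $\E[n-|U|]=o(n)$ and
$$\P\big[\,|S|\le\delta F\text{ and }S^*(U)\ne\emptyset\,\big]\longrightarrow0.$$
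\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
For part \ref{sub}, choose $\epsilon>0$ with $(1+\epsilon)c<c_k$, and apply both propositions to $G(N,p)$ with $N=\lceil(1+\epsilon)n\rceil$. By Markov's inequality, a.a.s.\ $S^*(U)=\emptyset$ and $|U|\ge n$. Since $U$ is independent of the graph, its first $n$ elements induce a graph distributed as $G(n,p)$. Hence a.a.s.\ $S^*=\emptyset$ in $X(n,p)$, and Lemmas \ref{sparse} and \ref{sandwich} give the asserted bases.

On this event $H_k(X(\Gamma);\Z)\otimes\F_q$ and $H_k(X(\Gamma);\F_q)$ have the same dimension for every prime $q$. By the universal coefficient theorem, $H_{k-1}(X(\Gamma);\Z)$ is torsion-free.

If a strictly balanced graph has $v$ vertices, $e$ edges and $\alpha$ automorphisms, and $n^vp^e\to\lambda$, then its number of copies in $G$ converges weakly to $\mathrm{Poi}(\lambda/\alpha)$ \cite{Bollobas}. The graph of $O_k$ is connected and regular, hence strictly balanced, with $v=2k+2$, $e=kv$ and $\alpha=2^{k+1}(k+1)!$. This gives the Poisson limit.

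Part \ref{super} follows from \eqref{z0} and Proposition \ref{support}, since $|\beta_k(X;\F_q)-z_0|\le f_{k+1}+\Sigma$ for all $q$.

The first assertion of part \ref{jump} follows from Proposition \ref{support}. For the second we may assume that $c\le c_k+1$, because $S$ grows when edges are added. Take $a=c_k/2$ and $b=c_k+2$ in Proposition \ref{gap}, and choose $\epsilon>0$ with $(1-\epsilon)c>c_k$. By part \ref{super}, the complex on the first $\lfloor(1-\epsilon)n\rfloor$ elements of $U$ a.a.s.\ has $\beta_k=\Theta(F)$. It has at most $n=o(F)$ cross-polytopes, so $S^*(U)\ne\emptyset$ by \eqref{bounds}. Therefore a.a.s.\ $|S|>\delta F\ge\delta(n/b)^{(k+1)/2}$.
\end{proof}

\section{Cycle spaces}\label{sec:cycles}

For any set $K$ of cells, the cycles supported in $K$ form a space of dimension at least $|K|-r(K)$. This gives the Morse inequality
$$\ex:=\max_K\big(|K|-r(K)\big)\le z_q,$$
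whose left side does not involve the field. We show that it is asymptotically an equality. The proof adapts the pinning method used for sparse random matrices in \cite{rank}; here all the ridges at a vertex are pinned together.

\begin{thm}\label{morse}
Uniformly in $q$, we have $\E[z_q-\ex]=O(p^{1/4}F)$.
\end{thm}

\begin{proof}
Work over $\F_q$, orient all faces, and put $J:=\lfloor p^{-1/4}\rfloor$. Construct two random sequences, independently of each other and of $G$. The family $\mathcal C_0$ consists of all $(k+1)$-subsets of $[n]$, and $\mathcal C_{i+1}$ is obtained from $\mathcal C_i$ by discarding each member independently with probability $J^{-2}$. The set $W_0$ is empty, and $W_{j+1}$ is obtained from $W_j$ by adding each vertex independently with probability $p$.

Let $M_{ij}$ be the submatrix of the boundary matrix whose columns are the cells in $\mathcal C_i$ and whose rows are the ridges disjoint from $W_j$. Let $K_{ij}$ be the union of the supports of the vectors in $\ker M_{ij}$. Note that $K_{i+1,j}\subseteq K_{ij}$.

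Fix a $(k+1)$-set $\sigma$ and a vertex $w\in\sigma$, put $\tau:=\sigma\setminus\{w\}$, and condition on $\sigma$ being a cell. Identify $\tau$ with the corresponding unit vector. Define two subevents of $\{\tau\cap W_j=\emptyset,\ \sigma\in K_{ij}\}$:
\begin{itemize}
\item $D_{ij}$ holds if moreover $\tau$ is not in the column space of $M_{ij}$;
\item $B_{ij}$ holds if moreover $\tau$ is not in the span of those columns of $M_{ij}$ that are indexed by $K_{ij}$.
\end{itemize}

We first claim that for each $i$,
\begin{equation}\label{pin}
\sum_{j\ge0}\P[D_{ij}]\le1.
\end{equation}
Say that $W\subseteq[n]\setminus\sigma$ \emph{pins} $\tau$ if there is a chain $y$, on cells of $\mathcal C_i$ not containing $w$, such that $\partial y-\tau$ is supported on ridges meeting $W$. This property is increasing in $W$, and it depends on $G$ only through $G-w$.

Suppose that $D_{ij}$ holds. Then $W_j\setminus\sigma$ does not pin $\tau$, since otherwise $M_{ij}y=\tau$. Let $W'$ consist of $W_j\setminus\sigma$ together with the neighbors of $w$ outside $\sigma$. Choose $x\in\ker M_{ij}$ with $x_\sigma\ne0$, and let $y$ be its restriction to the cells not containing $w$. Consider a ridge $\tau'$ that avoids $w$ and $W'$. It indexes a row of $M_{ij}$, so the coefficient of $\tau'$ in $\partial y$ is $\pm x_{\tau'\cup\{w\}}$, which we read as zero if $\tau'\cup\{w\}$ is not a column. But $\tau'\cup\{w\}$ is a cell only if $\tau'=\tau$, because all other neighbors of $w$ are in $W'$. So a multiple of $y$ shows that $W'$ pins $\tau$.

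Given $G-w$ and $\mathcal C_i$, the pair $(W_j\setminus\sigma,W')$ has the same law as $(W_j\setminus\sigma,W_{j+1}\setminus\sigma)$. Hence $\P[D_{ij}]$ is at most the probability that $W_{j+1}\setminus\sigma$ pins $\tau$ while $W_j\setminus\sigma$ does not. These events are disjoint as $j$ varies, which proves \eqref{pin}.

Next we claim that
\begin{equation}\label{thin}
\P[B_{ij}]\le J^2\,\P[D_{i+1,j}]+\P[\sigma\in K_{ij}\setminus K_{i+1,j}].
\end{equation}
Condition on $G$, $\mathcal C_i$ and $W_j$, and suppose that $B_{ij}$ holds. If $\tau$ is not in the column space of $M_{ij}$, then $\sigma\in K_{i+1,j}$ already implies $D_{i+1,j}$. Otherwise, all solutions of $M_{ij}x=\tau$ agree outside $K_{ij}$, and by $B_{ij}$ they are nonzero on some cell $\phi\notin K_{ij}$. Then $D_{i+1,j}$ holds as soon as $\phi$ is discarded and $\sigma\in K_{i+1,j}$. The latter event depends only on which cells of $K_{ij}$ are discarded, so it is independent of the former. In both cases the conditional probability of $D_{i+1,j}$ is at least $J^{-2}$ times that of $\sigma\in K_{i+1,j}$. Thus $\P[D_{i+1,j}]\ge J^{-2}\P[B_{ij},\ \sigma\in K_{i+1,j}]$, and \eqref{thin} follows.

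Sum \eqref{thin} over $0\le i<J$ and $0\le j<J^3$. By \eqref{pin}, and because the last events in \eqref{thin} are disjoint as $i$ varies, the total is at most $2J^3$. So we may fix a pair $(i,j)$ in this range with $\P[B_{ij}]\le2/J$. By symmetry the same pair works for all $(\sigma,w)$.

Now drop the conditioning. Let $Y_1$ count the cells outside $\mathcal C_i$, let $Y_2$ count the ridges meeting $W_j$, and let $Y_3$ count the pairs $(\sigma,w)$ for which $\sigma$ is a cell and $B_{ij}$ holds. The span of the columns indexed by $K_{ij}$ contains at least $r(K_{ij})-Y_2-Y_3$ distinct unit vectors. Therefore
$$z_q\le Y_1+\dim\ker M_{ij}\le Y_1+|K_{ij}|-r(K_{ij})+Y_2+Y_3\le\ex+Y_1+Y_2+Y_3.$$
Finally $\E Y_1\le\E f_k/J$, $\ \E Y_2\le kJ^3p\,\E f_{k-1}\le k\,\E f_{k-1}/J$, and $\E Y_3\le2(k+1)\E f_k/J$.
\end{proof}

Theorem \ref{morse} controls small primes. For large primes we use the determinant bound on torsion, as in \cite{HKP}.

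\begin{proof}[Proof of part \ref{primes} of Proposition \ref{support}]
For a prime $q$, the difference $z_q-z_0$ is the number of nonzero invariant factors of $\partial_k$ that are divisible by $q$. The product of the nonzero invariant factors divides every minor of size $\rank\partial_k$. Each column has length $\sqrt{k+1}$, so Hadamard's inequality gives
$$\prod_{q\text{ prime}}q^{z_q-z_0}\le(k+1)^{f_k/2}.$$
The primes $q>p^{-1/8}$ therefore contribute $O(F/\log n)$ to $\E\Sigma$. Since $z_q-z_0\le z_q-\ex$, the others contribute $O(p^{1/8}F)$ by Theorem \ref{morse}.
\end{proof}

A space of small dimension can have a large support. However, the support is bounded by the dimension of the cycle space of a slightly larger complex.

\begin{proof}[Proof of part \ref{little} of Proposition \ref{support}]
Choose $\epsilon>0$ with $(1+\epsilon)c<c_k$ and put $N:=\lceil(1+\epsilon)n\rceil$. Write $z_q^+$, $S_0^+$ and $\Sigma^+$ for the quantities belonging to $X(N,p)$. Let $U:=[n-k-1]$. Call a cell $\sigma$ of $X(N,p)$ \emph{$q$-active} if $\sigma\cap U=\emptyset$ and $\sigma\in S_q(U\cup\sigma)$. For such a cell, choose a cycle $y_\sigma$ over $\F_q$ on the vertex set $U\cup\sigma$ with a nonzero coefficient at $\sigma$.

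The cycle $y_\sigma$ vanishes on every other cell disjoint from $U$. For fixed $q$ these cycles are therefore linearly independent. In particular there are at most $z_0^+$ cells that are $0$-active. Since $|U\cup\sigma|=n$, symmetry shows that the expected number of $0$-active cells is
$$\binom{N-n+k+1}{k+1}\binom{n}{k+1}^{-1}\E|S_0|\ \ge\ \epsilon^{k+1}\E|S_0|.$$
By \eqref{z0} we obtain $\E|S_0|=o(F)$. This holds for every limit below $c_k$, so also $\E|S_0^+|=o(F)$.

Now let $q$ be prime. The integer cycles form a direct summand of the chain group, so their reductions modulo $q$ form a space of dimension $z_0^+$. All of them vanish outside $S_0^+$. The cycles $y_\sigma$ with $\sigma\notin S_0^+$ are thus independent modulo this space, and there are at most $z_q^+-z_0^+$ of them. So at most $|S_0^+|+\Sigma^+$ cells are $q$-active for some $q$. The same symmetry argument gives
$$\epsilon^{k+1}\E|S|\le\E|S_0^+|+\E\Sigma^+=o(F).\qedhere$$
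\end{proof}

\section{Cores}\label{sec:cores}

This section proves Proposition \ref{gap}. The first step is that a connected set of cells on few vertices has almost as many ridges as a tree of cells would have.

\begin{lemma}\label{tree}
Let $G$ be locally sparse, and let $P$ be a nonempty connected set of cells with $v(P)\le\log^4n$. Then
\begin{equation}\label{ridges}
r(P)\ge k|P|-A(1+\eta|P|).
\end{equation}
Consequently, if $2r(P)\le(k+1)|P|+m$, then $|P|\le2m+4A$.
\end{lemma}

\begin{proof}
Write $v=v(P)$. List the cells so that each after the first shares a ridge with an earlier one. Exactly $v-k-1$ of the later cells bring a new vertex, and each of these brings $k$ new ridges. So $r(P)\ge k(v-k)$.

Order the vertices by first appearance. Each vertex $u$ after the first $k$ has $k+x_u$ earlier neighbors in $G$, with $x_u\ge0$. The vertices span $kv-h+\sum x_u$ edges, so $\sum x_u\le h+\eta v$. If $x_u=0$, at most one cell has $u$ as its last vertex. By local sparsity every subgraph on these vertices has a vertex of degree at most $2k$, so any $s$ of them span at most $4^ks$ ridges. If $x_u\ge1$, then at most $4^k(k+x_u)\le4^k(k+1)x_u$ cells have $u$ as their last vertex. Hence
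$$|P|\le v-k+4^k(k+1)(h+\eta v).$$
Since $v\le(k+1)|P|\le h|P|$, this proves \eqref{ridges}. Under the last hypothesis, \eqref{ridges} gives $(k-1-2A\eta)|P|\le m+2A$, and the coefficient on the left is at least $1/2$.
\end{proof}

A core satisfies the last hypothesis with $m=0$. So in a locally sparse graph, every large component of a core has more than $\log^4n$ vertices.

For a hinge $\rho$, let $L_\rho$ be the graph induced by $G$ on the common neighbors of the vertices of $\rho$. It is a random graph of bounded average degree.

\begin{lemma}\label{links}
Let $\gamma,\mu>0$. There are positive constants $\xi$ and $s_0$ depending on $\gamma$ but not on $\mu$, and a constant $D$, such that a.a.s.\ the following hold.
\begin{enumerate}
\item\label{mindeg} Every subgraph of $G$ with minimum degree $d\ge\log^2n$ has at least $d/(9p)$ vertices.
\item\label{lossless} In every $L_\rho$, any $s$ vertices with $s_0\le s\le\xi/p$ span at most $(1+\gamma)s$ edges.
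\item\label{degsum} In every $L_\rho$, the degrees of any $s$ vertices sum to at most $Ds+\mu/p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among $m'$ given pairs, at least $m$ are edges with probability at most $(\ee m'p/m)^m$. So if $s<d/(9p)$, the probability that some $s$ vertices span at least $sd/2$ edges is at most $n^s(\ee/9)^{sd/2}$. Summing over $s\ge1$ and $d\ge\log^2n$ proves part \ref{mindeg}.

Fix a $(k-1)$-set $\rho$ and reveal its common neighbors. By the Chernoff bound there are at most $2b/p$ of them, except with probability $\ee^{-\Omega(1/p)}$. The edges among them are still independent. For $s\le1/(2p)$, the probability that some $s$ of them span more than $(1+\gamma)s$ edges is at most
$$\left(\frac{2\ee b}{sp}\right)^s(2sp)^{(1+\gamma)s}=\big(4\ee b(2sp)^\gamma\big)^s.$$
Choose $\xi\le1/2$ with $4\ee b(2\xi)^\gamma\le1/2$, and choose an integer $s_0>2k^2/\gamma$. The bound is $O(p^{\gamma s_0/2})$ for $s_0\le s\le p^{-1/2}$, and at most $2^{-p^{-1/2}}$ for $p^{-1/2}<s\le\xi/p$. Both are $o(n^{-k})$, and there are at most $n^k$ pairs $(\rho,s)$. This proves part \ref{lossless}.

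If a set of $s$ vertices violates part \ref{degsum}, then at least $(Ds+\mu/p)/2$ of the at most $2bs/p$ pairs meeting it are edges. For $D\ge4\ee b$ this has probability at most $(4\ee b/D)^{\mu/(2p)}$. There are at most $2^{2b/p}$ sets for each $\rho$, so a large $D$ suffices.
\end{proof}

\begin{definition}
A ridge $\tau$ of a core $K$ is \emph{branching} if $\deg_K\tau\ge3$. Let $\br(K)$ be the sum of the degrees of the branching ridges. The \emph{sheets} of $K$ are the classes of the equivalence relation on $K$ generated by sharing a ridge of degree exactly two.
\end{definition}

The next lemma says that a core of low density has little branching. Its division of hinges into light and heavy follows the local-to-global arguments for high-dimensional expanders in \cite{KKL}.

\begin{lemma}\label{branch}
For every $\theta>0$ there is a $\delta>0$ such that a.a.s.\ the following holds. If $K$ is a core with $|K|\le\delta F$, all of whose components are large, then $\br(K)\le\theta|K|$.
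\end{lemma}

\begin{proof}
Put $\gamma:=\theta/(9h)$ and take $\xi$ and $s_0$ from Lemma \ref{links}. Then put $\mu:=\gamma\xi$, take the corresponding $D$, and put $\lambda:=\gamma\xi/(kD)$. Assume that $G$ is locally sparse and satisfies the conclusions of Lemma \ref{links}.

For a hinge $\rho$, let $K_\rho$ be the subgraph of $L_\rho$ formed by the edges $\sigma\setminus\rho$ with $\rho\subset\sigma\in K$, together with their endpoints. A vertex $u$ of $K_\rho$ has degree $\deg_K(\rho\cup\{u\})\ge2$. Thus $v(K_\rho)\le e(K_\rho)$, and $\sum_\rho e(K_\rho)=h|K|$. Call $\rho$ \emph{heavy} if $v(K_\rho)>\xi/p$, and \emph{light} otherwise. The set $\mathcal H$ of heavy hinges satisfies
\begin{equation}\label{heavy}
|\mathcal H|\le hp|K|/\xi.
\end{equation}
Call a component of a graph $K_\rho$ \emph{short} if it has fewer than $s_0$ vertices, and \emph{long} otherwise. A branching ridge that contains a light hinge $\rho$ corresponds to a vertex in a long or short component of $K_\rho$. Every other branching ridge belongs to the set $\mathcal R$ of ridges of $K$ all of whose hinges are heavy. We bound these three contributions to $\br(K)$ in turn.

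\smallskip
\emph{Long components at light hinges.} Let $\Lambda$ be such a component. Since $d\le3(d-2)$ for $d\ge3$, the degrees exceeding two in $\Lambda$ sum to at most $6(e(\Lambda)-v(\Lambda))$. By part \ref{lossless} of Lemma \ref{links} this is at most $6\gamma e(\Lambda)$. The total contribution is at most $6\gamma h|K|$.

\smallskip
\emph{Short components.} Each contributes at most $s_0^2$, and we show that there are $o(|K|)$ of them. Let $\ell:=\lceil\log\log n\rceil$. Every component of $K$ has at least $\ell$ cells, by the remark after Lemma \ref{tree}. Walk around a spanning tree of each component and cut the walk into segments. This covers $K$ by at most $3|K|/\ell$ connected sets of at most $\ell$ cells each.

Let $Q$ be one of these sets. Form $P$ by adding to $Q$ the cells of every short component that has a cell in $Q$. Then $P$ is connected and $|P|\le\ell(1+hs_0^2)\le1/\eta$. The incidence graph between the cells and ridges of $P$ is connected, and by \eqref{ridges} its cycle rank is
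$$(k+1)|P|-\big(|P|+r(P)\big)+1\le2A+1.$$
So it contains at most $2^{2A+1}$ cycles. Each short component meeting $Q$ has minimum degree at least two, and hence yields a cycle in this incidence graph. That cycle determines the hinge, as the intersection of its ridges, and so it determines the component. There are thus at most $3\cdot2^{2A+1}|K|/\ell$ short components in all.

\smallskip
\emph{Ridges in $\mathcal R$.} We claim that $|\mathcal R|\le\lambda|\mathcal H|/p$ if $\delta$ is small enough. Suppose not. As long as some hinge lies in at least one but fewer than $\lambda/p$ of the remaining ridges of $\mathcal R$, discard those ridges. Only heavy hinges are used, each at most once, so some ridges remain. Let $Y$ be the complex they generate.

For $0\le j\le k-1$, every face of $Y$ with $j$ vertices lies in at least
$$d_j:=\frac{\lambda}{p}(9p)^{-(k-1-j)}$$
faces of $Y$ with $j+1$ vertices. For $j=k-1$ this holds by construction. For smaller $j$ it follows by downward induction: the $1$-skeleton of the link of the face in $Y$ is a nonempty subgraph of $G$ of minimum degree at least $d_{j+1}\ge\log^2n$, and part \ref{mindeg} of Lemma \ref{links} applies. All hinges of $Y$ are heavy, so
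$$|\mathcal H|\ge\frac{d_0d_1\cdots d_{k-2}}{(k-1)!}=\lambda'p^{1-h}=\lambda'pF,$$
where $\lambda'>0$ depends only on $\lambda$ and $k$. This contradicts \eqref{heavy} when $\delta<\lambda'\xi/h$, and the claim follows.

Now apply part \ref{degsum} of Lemma \ref{links} at each heavy hinge, to the vertices corresponding to ridges in $\mathcal R$. With \eqref{heavy} this gives
$$\sum_{\tau\in\mathcal R}\deg_K\tau\le Dk|\mathcal R|+\frac{\mu|\mathcal H|}{p}\le\frac{2\gamma\xi|\mathcal H|}{p}\le2\gamma h|K|.$$
Altogether $\br(K)\le(8\gamma h+o(1))|K|\le\theta|K|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gap}]
Take $\delta$ from Lemma \ref{branch} with $\theta=1/(8A+4)$. Let $U_0:=[n]$, and obtain $U_{i+1}$ from $U_i$ by deleting each vertex independently with probability $(\log n)^{-2}$. Put $T:=\lceil(k+1)\log_2n\rceil$ and $U:=U_T$. Then $\E[n-|U|]=O(n/\log n)$.

Fix a locally sparse graph $G$ that satisfies the conclusion of Lemma \ref{branch} and has $|S|\le\delta F$. Condition on $U_i$ and let $K:=S^*(U_i)$, so that $\br(K)\le\theta|K|$. For a sheet $P$ of $K$, let $m(P)$ count the pairs consisting of a cell of $P$ and a branching ridge in that cell. Then $\sum_Pm(P)=\br(K)$. Every non-branching ridge of $P$ lies in two cells of $P$, so
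$$2r(P)\le(k+1)|P|+m(P).$$

If $v(P)\le\log^4n$, then Lemma \ref{tree} gives $|P|\le2m(P)+4A$. Here $m(P)\ne0$, since otherwise $P$ would be a component of $K$ with at most $4A$ cells. So $|P|\le(4A+2)m(P)$, and such sheets contain at most $(4A+2)\theta|K|=|K|/2$ cells in total.

With probability at least $1-n^{k+1}\exp(-\log^2n)$, each of the other sheets loses a vertex in the passage to $U_{i+1}$. Let $P$ be a sheet that loses a vertex, and let $y$ be a cycle on $U_{i+1}$ over any $\F_q$. Then $y$ is supported in $S(U_i)$, and $K$ is a union of components of $S(U_i)$. So the coefficients of $y$ on two cells sharing a ridge of degree two in $K$ agree up to sign. Since $y$ vanishes on one cell of $P$, it vanishes on all of them. Hence $P$ is disjoint from $S(U_{i+1})$.

Because $S^*(U_{i+1})\subseteq K$, we conclude that $|S^*(U_{i+1})|\le|S^*(U_i)|/2$ with the probability stated. This happens in all $T$ rounds with probability $1-o(1)$, uniformly in $G$. Since $|S|<n^{k+1}\le2^T$, the set $S^*(U)$ is then empty.
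\end{proof}

\section{Comments}

We close with one consequence and two directions left open.

\medskip
\noindent 1. Part \ref{sub} of Theorem \ref{main} applies to all induced subcomplexes at once. By Hochster's formula it determines a whole row of the graded Betti table of the Stanley-Reisner ring of $X$. For $c<c_k$, a.a.s.\ over every field and for every $i$,
$$\beta_{i,\,i+k+1}=\sum_{|U|=i+k+1}\beta_k(X(G[U]))=o_k\binom{n-2k-2}{i-k-1}.$$

\medskip
\noindent 2. We have not determined the width of the transition, or the distribution of $\beta_k$ when $np^k\to c_k$. For $c\ge c_k$, Proposition \ref{support} shows that $H_{k-1}(X;\Z)$ has $o(n^{(k+1)/2})$ cyclic summands of prime power order in expectation, but it does not decide whether torsion is present.

\medskip
\noindent 3. The proof of Theorem \ref{morse} uses little about $X(n,p)$ beyond the fact that the link of a vertex is induced on a sparse random set of vertices. It would be interesting to know for which other random complexes, such as Vietoris-Rips complexes in high dimensions, the optimized Morse inequality is asymptotically exact.

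\end{document}
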